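\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\epsilon}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\title[The error term in the Mazur--Rubin--Stein conjecture]{A large sieve for Kloosterman sums and the error term in the Mazur--Rubin--Stein conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

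\begin{abstract}
Diamantis, Hoffstein, K{\i}ral and Lee proved the Mazur--Rubin--Stein conjecture on partial averages of modular symbols with denominator $M$, with error $M^{-1/4+\eps}$. We obtain the error $M^{-1/3+\eps}$ in mean square over $M$. For a newform of arbitrary level $q$, the asymptotic formula is shown to hold for almost all $M>q^{1/2+\eps}$. We also sharpen the dependence on the level for every $M$. The main tool is a large sieve inequality for Kloosterman sums with varying modulus.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Central values of Dirichlet twists of the $L$-function of an elliptic curve are linear combinations of modular symbols with a common denominator. This led Mazur and Rubin \cite{MR} to ask how such symbols are distributed. We study the rate of convergence in the conjecture on first moments which they made with Stein.

Write $e(z)=e^{2\pi iz}$, and let $f(z)=\sum_{n\ge1}a(n)e(nz)$ be a newform of weight $2$ for $\Gamma_0(q)$ with $a(1)=1$. For $r\in\QQ$, $M\ge1$ and $x\in[0,1]$, put
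\[
\langle r\rangle^+=2\pi\int_{i\infty}^r\Re(if(z)\,dz),\quad
\langle r\rangle^-=2\pi i\int_{i\infty}^r\Re(f(z)\,dz),\quad
G_M^\pm(x)=\frac1M\sum_{0\le a\le Mx}\Big\langle\frac aM\Big\rangle^\pm .
\]
The conjecture, as formulated in \cite{PR}, says that $G_M^\pm(x)$ tends to
\[
G_\infty^+(x)=\frac1{2\pi}\sum_{n\ge1}\frac{a(n)\sin(2\pi nx)}{n^2},\qquad
G_\infty^-(x)=\frac1{2\pi i}\sum_{n\ge1}\frac{a(n)(\cos(2\pi nx)-1)}{n^2}.
\]
We measure the error by
\[
E(M)=\max_\pm\ \sup_{0\le x\le1}|G_M^\pm(x)-G_\infty^\pm(x)|.
\]

Petridis and Risager \cite{PR} proved an averaged form of the conjecture for square-free $q$, and Kim and Sun \cite{KS} treated individual $M$ at such levels. The general case is due to Diamantis, Hoffstein, K{\i}ral and Lee \cite[Theorem 1.2]{DHKL}, whose bound is
\begin{equation}\label{old}
E(M)\ll_\eps (qM)^\eps q^{\frac14}M^{-\frac14}\prod_{p\mid(q,M),\ p^2\mid q}p^{\frac12}.
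\end{equation}
The power $M^{-1/4}$ is what Weil's bound for Kloosterman sums gives. Our main theorem goes beyond it for almost all $M$, and lowers the power of $q$ at the same time.

\begin{thm}\label{MAIN}
For every level $q$, every $Q\ge1$ and every $\eps>0$,
\[
\bigg(\frac1Q\sum_{Q\le M\le2Q}E(M)^2\bigg)^{\frac12}\ll_\eps
(qQ)^\eps\Big(q^{\vartheta}Q^{-\frac13}+q^{\frac14}Q^{-\frac12}\Big),
\]
where $\vartheta=\frac16$ if $Q<q^2$, and $\vartheta=\frac29$ if $Q\ge q^2$.
\end{thm}

Chebyshev's inequality gives the following.

\begin{cor}\label{COR}
Let $0<\delta<\frac12$.
\begin{enumerate}
\item For fixed $f$, we have $E(M)\le M^{-1/3+\delta}$ for all but $O_{q,\delta,\eps}(Q^{1-2\delta+\eps})$ integers $M\le Q$. In particular this holds for almost all primes $M$.
\item There is $\delta'>0$, depending only on $\delta$, such that whenever $Q\ge q^{1/2+\delta}$ we have $E(M)\le Q^{-\delta'}$ for all but $O_\delta(Q^{1-\delta'})$ integers $M\in[Q,2Q]$.
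\end{enumerate}
\end{cor}

By comparison, the right-hand side of \eqref{old} is small only when $M>q$. For individual $M$ we show that the product in \eqref{old} can be removed, and that a common factor of $q$ and $M$ in fact gives a saving.

\begin{thm}\label{ALL}
For all $q,M\ge1$ and every $\eps>0$,
\[
E(M)\ll_\eps (qM)^\eps\Big(\frac q{(q,M)}\Big)^{\frac14}M^{-\frac14}.
\]
\end{thm}

We expect that $E(M)\ll_{f,\eps}M^{-1/2+\eps}$ for every $M$. This would be optimal when $L(1,f)\ne0$, because $G_p^+(1)=a(p)L(1,f)/p$ for primes $p\nmid q$ (see \eqref{zero}). We do not prove it, and for individual $M$ we do not improve the exponent $\frac14$. Partial summation shows that the mean of $L(1,f\otimes\chi)$ over the characters modulo a prime $p$ is $1+O(E(p))$. So such an improvement would also sharpen the error $p^{-1/4+\eps}$ in this first moment (cf.\ \cite{BFKMMS}). That problem is the cuspidal analogue of passing the Selberg--Hooley exponent $\frac23$ for the divisor function in arithmetic progressions. Corollary~\ref{COR} gives the error $p^{-1/3+\eps}$ for almost all $p$.

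The earlier work closest to Theorem~\ref{MAIN} concerns that divisor problem on average over the modulus. Fouvry \cite{Fo} treated moduli beyond $X^{2/3+\eps}$, and Fouvry and Iwaniec \cite{FI} treated suitably factorable moduli near $X^{2/3}$. Grimmelt and Merikoski \cite{GM} save essentially $X^\eps$ for all but a proportion $O(\sqrt\eps)$ of the moduli near $X^{2/3}$, and note that their method applies to cusp forms. Our argument requires no factorization of $M$. Sums over the modulus of exponential sums formed with modular symbols, without absolute values, are studied spectrally in \cite{PR} and \cite{DFS}. For the Mazur--Rubin conjectures on the variance and the limiting distribution, see \cite{PR}, \cite{BFKMMS} and \cite{KL}.

\subsection{Outline of the proof of Theorem~\ref{MAIN}}
Suppose for this sketch that $q$ is fixed. In Section~\ref{s:expr} we bound $E(M)$ in terms of the sums
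\[
P_N(n,M)=\frac NM\sum_{m\equiv n\bmod M}a(m)e^{-2\pi mN/M^2}.
\]
We need these to be at most about $Q^{2/3}$ in mean square. Deligne's bound gives this for $N\ge Q^{2/3}$, apart from the main term. By modularity, $P_N(n,M)$ is also a combination of about $N$ Kloosterman sums, so Weil's bound suffices for $N\le Q^{1/3}$. We make this uniform in $q$ in Section~\ref{s:cusp}, which proves Theorem~\ref{ALL}.

For the remaining $N$ we use the large sieve inequality of Section~\ref{s:sieve}. After Cauchy's inequality we must bound $\sum_{m\le N}|\sum_{c\asymp Q}\beta_cS(m,1;c)|^2$. We enlarge the range of $m$ to $Q^{4/3}$ and apply Poisson summation. A reciprocity law then replaces the moduli $c,c'$ by a single modulus $k\le Q^{2/3}$, with kernel $e((t+\bar t)/k)$ where $c'\equiv tc\bmod k$. Dirichlet characters diagonalize this kernel, and its eigenvalues are twisted Kloosterman sums. The classical large sieve now handles everything except the distribution of $\beta$ to moduli up to $Q^{1/3}$. In our application $\beta$ is essentially $\overline{P_N}$ itself, and in Section~\ref{s:mean} we control that distribution by using the modularity of $f$ a second time. Section~\ref{s:proof} collects the estimates.

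Several of these devices have precedents. Enlarging a range by positivity before Poisson summation is used by Heath-Brown \cite{HB}. Reciprocity for products of Kloosterman-type sums appears in Iwaniec and Li \cite{IL}. The treatment of a matrix entry by major and minor arcs is in the spirit of Bourgain and Kontorovich \cite{BK}, and switching to the complementary divisor is used in \cite{Fo}.

Throughout, $\eps>0$ is small and may change from line to line, and implied constants depend only on $\eps$. A star restricts a sum to reduced residues, and a bar over a residue denotes its inverse. We write $[m,n]$ for the least common multiple and $\rad(n)$ for the product of the primes dividing $n$, and we set $a(n)=0$ for $n\le0$. We use freely the following standard facts (see \cite{IK}): Deligne's bound $|a(n)|\le\tau(n)n^{1/2}$; the convexity bound $L(1,f)\ll q^{1/4+\eps}$; Weil's bound $|S(m,n;c)|\le\tau(c)(m,n,c)^{1/2}c^{1/2}$; and the large sieve inequality
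\[
\sum_\theta\Big|\sum_{|m|\le U}x_me(m\theta)\Big|^2\ll(U+\delta^{-1})\sum_m|x_m|^2
\]
for points $\theta$ which are $\delta$-spaced modulo $1$, where $0<\delta\le1$.

\section{An expression for the error term}\label{s:expr}

Let $L(1,f,r)=2\pi\int_0^\infty f(r+iy)\,dy$, so that $\langle r\rangle^+=\Re L(1,f,r)$ and $\langle r\rangle^-=i\Im L(1,f,r)$. As in \cite{DHKL}, we work with the finite Fourier coefficients
\[
\alpha_{n,M}=\frac1M\sum_{a\bmod M}e\Big(-\frac{na}M\Big)L\Big(1,f,\frac aM\Big).
\]
Put
\[
\Delta(M)=\sum_{0<|n|\le M/2}\frac1{|n|}\Big|\alpha_{n,M}-\frac{a(n)}n\Big|.
\]

\begin{lem}\label{l:E}
We have $E(M)\ll\Delta(M)+(qM)^\eps q^{1/4}M^{-1/2}$.
\end{lem}

\begin{proof}
Fourier inversion gives
\[
G_M^+(x)+G_M^-(x)=\sum_{-M/2<n\le M/2}\alpha_{n,M}h_n,\qquad h_n=\frac1M\sum_{0\le a\le Mx}e\Big(\frac{na}M\Big).
\]
Here $|h_0|\le2$. For $0<|n|\le M/2$, summing the geometric series gives $|h_n|\le1/|n|$ and $h_n=(e(nx)-1)/(2\pi in)+O(1/M)$. Hence
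\[
\sum_{1\le n\le M/2}\frac{a(n)}nh_n=G_\infty^+(x)+G_\infty^-(x)+O(M^{-\frac12+\eps}).
\]
Finally, $\alpha_{0,M}$ is the value at $s=1$ of $\sum_m a(Mm)(Mm)^{-s}$, so the Hecke relations give
\begin{equation}\label{zero}
\alpha_{0,M}=\frac{L(1,f)}M\sum_{d\mid M,\ (d,q)=1}\mu(d)a(M/d)\ll(qM)^\eps q^{\frac14}M^{-\frac12}.
\end{equation}
Taking real and imaginary parts proves the lemma.
\end{proof}

For real $N>0$, define
\begin{equation}\label{P}
P_N(n,M)=\frac N{M^2}\sum_{a\bmod M}e\Big(-\frac{na}M\Big)f\Big(\frac aM+\frac{iN}{M^2}\Big)
=\frac NM\sum_{m\equiv n\bmod M}a(m)e^{-2\pi mN/M^2},
\end{equation}
and let $\Delta_N(M)=\sum_{0<|n|\le M/2}|P_N(n,M)|/|n|$.

\begin{lem}\label{l:Delta}
For $0<H\le M$,
\[
\Delta(M)\ll\frac1M\int_0^H\Delta_N(M)\frac{dN}N+\Big(\frac{M^2}H\Big)^\eps H^{-\frac12}.
\]
\end{lem}

\begin{proof}
We have
\[
\alpha_{n,M}=\frac{2\pi}M\int_0^HP_N(n,M)\frac{dN}N+\sum_{m\ge1,\ m\equiv n\bmod M}\frac{a(m)}me^{-2\pi mH/M^2}.
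\]
Let $0<|n|\le M/2$. If $n>0$, the term $m=n$ is $a(n)/n+O(M^{-1/2+\eps})$. The other terms have $m=n+\ell M\ge\ell M/2$ with $\ell\ge1$, and contribute
\[
\ll\sum_{\ell\ge1}(\ell M)^{-\frac12+\eps}e^{-\pi\ell H/M}\ll(M^2/H)^\eps H^{-\frac12}.
\]
Now sum over $n$.
\end{proof}

\section{Properties of a newform at an arbitrary cusp}\label{s:cusp}

\subsection{Notations}
Let $\PP=\PP^1(\ZZ/q\ZZ)$, so that $|\PP|\ll q^{1+\eps}$. For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\ZZ)$, the form $(cz+d)^{-2}f(\gamma z)$ depends only on $\sigma=(c:d)\in\PP$. We call it $f_\sigma$. It satisfies $f_{(c:d+c)}(z)=f_{(c:d)}(z+1)$. For $c\ge1$ we have
\begin{equation}\label{flip}
f\Big(\frac ac+z\Big)=(cz)^{-2}f_{(c:d)}\Big(-\frac dc-\frac1{c^2z}\Big).
\end{equation}
Put
\[
q_c=\frac q{(q,c)},\qquad h=(c,q_c),\qquad w=\frac{q_c}h=\frac q{(q,c^2)}.
\]
Then $(w,c/h)=1$ and $chw=[q,c]$. The form $f_\sigma$ has period $w$, and we write
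\[
f_\sigma(z)=\sum_{m\ge1}\frac mw\,b_\sigma(m)\,e\Big(\frac{mz}w\Big).
\]
Let $m_q=(m,q^\infty)$. The Euler product shows that $\sum_m m_qm^{-1-\eps}\ll q^\eps$. Since $u^{2\lambda}e^{-u}\ll u^{\lambda-1-2\eps}$, it follows that
\begin{equation}\label{rankin}
\sum_{m\ge1}m^\eps\Big(\frac{m_q}m\Big)^\lambda\Big(\frac mU\Big)^{2\lambda}e^{-m/U}\ll q^\eps U^{1-\lambda+2\eps}
\qquad\big(U>0,\ \lambda\in\{\tfrac12,1\}\big).
\end{equation}

\subsection{The Fourier coefficients}
When $q$ is not square-free, individual coefficients $b_\sigma(m)$ can be large. We therefore average over the cusps with a given denominator, as in \cite{NPS}.

\begin{lem}\label{l:coef}
For $(c:d)\in\PP$ and $m\ge1$,
\[
\frac1{\varphi(q)}\sumstar_{v\bmod q}|b_{(c:vd)}(m)|^2\ll(qm)^\eps\frac{m_q}m.
\]
\end{lem}

\begin{proof}
Let $W_p$ be the local Whittaker newvector of $f$, with $W_p(1)=1$. It is right invariant under the matrices in $\GL_2(\ZZ_p)$ whose lower left entry is divisible by $q$, and $W_p(\diag(y,1))=a(p^j)p^{-j}$ for $y\in p^j\ZZ_p^\times$, with value $0$ if $j<0$. If $\gamma\in\SL_2(\ZZ)$ represents $(c:d)$, then
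\[
b_{(c:d)}(m)=\prod_pW_p\big(\diag(m/w,1)\gamma^{-1}\big);
\]
see \cite[Sections 3 and 4.1]{AC}. The first column of $\gamma^{-1}$ has entries $d,-c$. So replacing $(c:d)$ by $(c:vd)$ amounts to replacing $m/w$ by $vm/w$ in the factors with $p\mid q$. The product of the other factors has square at most $\tau(m)^2m_q/m$.

The average over $v$ factors over the primes $p\mid q$, and the factor at $p$ is at most
\[
\int_{\QQ_p^\times}|W_p(\diag(y,1)\gamma^{-1})|^2\,d^\times y,
\]
where $\ZZ_p^\times$ has measure $1$. On the Whittaker model of an irreducible unitary representation, this integral defines a $\GL_2(\QQ_p)$-invariant norm \cite{Be}. It therefore equals $\sum_{j\ge0}|a(p^j)|^2p^{-2j}$, which is at most $4/3$ because $|a(p^j)|\le1$ for $p\mid q$.
\end{proof}

Fix $c\ge1$ and an integer $\bar w$ with $w\bar w\equiv1\bmod c/h$. For $(d,c)=1$, put
\[
\kappa_m(d)=b_{(c:d)}(m)\,e\Big(\frac{md(w\bar w-1)}{wc}\Big).
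\]
This is unchanged when $d$ is shifted by $c$. It is also unchanged when $d$ is shifted by a multiple of $q_c$, provided that $d$ stays prime to $c$. Hence it depends only on $d\bmod h$. We conclude that
\begin{equation}\label{kappa}
f_{(c:d)}\Big(-\frac dc+z\Big)=\sum_{m\ge1}\frac mw\kappa_m(d)\,e\Big(-\frac{m\bar wd}c\Big)e\Big(\frac{mz}w\Big),
\qquad \sumstar_{u\bmod h}|\kappa_m(u)|^2\ll(qm)^\eps\frac{hm_q}m.
\end{equation}

\subsection{Proof of Theorem~\ref{ALL}}
The next lemma shows that Weil's bound survives, in mean square, when a Kloosterman sum is split into residue classes.

\begin{lem}\label{l:partial}
For $h\mid c$ and $m,n\in\ZZ$,
\[
\sumstar_{u\bmod h}\bigg|\sumstar_{\substack{d\bmod c\\ d\equiv u\bmod h}}e\Big(\frac{md+n\bar d}c\Big)\bigg|^2\ll c^{1+\eps}(n,c).
\]
\end{lem}

\begin{proof}
By the Chinese remainder theorem we may assume that $c$ is a power of a prime $p$. If $h=1$, we use Weil's bound. Suppose that $p\mid h$. When $p=2$ we may assume that $8\mid h$, since subdividing the classes costs a constant factor. The left-hand side equals
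\[
\sum_{\substack{s\bmod c\\ s\equiv1\bmod h}}\ \sumstar_{d\bmod c}e\Big(\frac{m(s-1)d+n(\bar s-1)\bar d}c\Big).
\]
Let $t$ be the square root of $s$ in $1+2p\ZZ_p$. Replacing $d$ by $d/t$ turns the numerator into $(t-t^{-1})(md-n\bar d)$. The map $s\mapsto t-t^{-1}$ is an isometry of $1+h\ZZ_p$ onto $h\ZZ_p$, because its difference quotient $(1+(tt')^{-1})/(t+t')$ is a unit. So the sum equals
\[
\frac ch\,\#\{d\in(\ZZ/c\ZZ)^\times: n\bar d^{\,2}\equiv m\bmod c/h\}\le4c(n,c).\qedhere
\]
\end{proof}

Reducing the fractions in \eqref{P} and applying \eqref{flip}, we get
\begin{equation}\label{dual}
P_N(n,M)=-\sum_{jc=M}\ \sumstar_{d\bmod c}e\Big(-\frac{n\bar d}c\Big)\,Y_jf_{(c:d)}\Big(-\frac dc+iY_j\Big),\qquad Y_j=\frac{j^2}N.
\end{equation}
Let $N\le M$. By \eqref{kappa}, Cauchy's inequality over $d\bmod h$ and Lemma~\ref{l:partial}, the sum over $d$ is
\[
\ll\sum_{m\ge1}(qcm)^\eps\frac{mY_j}we^{-2\pi mY_j/w}\Big(\frac{hm_q}m\,c\,(n,c)\Big)^{\frac12}
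\ll(qM)^\eps\big((n,c)\,chw\,N\big)^{\frac12},
\]
where we used \eqref{rankin}. Since $chw=[q,c]\le[q,M]$, summing over $j$ and $n$ gives
\begin{equation}\label{weil}
\Delta_N(M)\ll(qM)^\eps([q,M]N)^{\frac12}\qquad(0<N\le M).
\end{equation}
Take $H=M[q,M]^{-1/2}$ in Lemma~\ref{l:Delta}. With Lemma~\ref{l:E} we obtain $E(M)\ll(qM)^\eps[q,M]^{1/4}M^{-1/2}$, which is Theorem~\ref{ALL}.\qed

\subsection{Fourier coefficients in arithmetic progressions}
We shall also need an estimate that uses Weil's bound for one factor of the modulus and orthogonality for the other.

\begin{prop}\label{p:prog}
Let $q\mid r$, $(\ell,r)=1$, $n\in\ZZ$ and $y=\Im z>0$. Then
\[
\sum_{b\bmod r}\bigg|\sum_{\substack{m\equiv n\bmod\ell\\ m\equiv b\bmod r}}a(m)e(mz)\bigg|^2
\ll\Big(\ell r\Big(1+\frac{|z|^2}y\Big)\Big)^\eps\,\frac{(n,\ell)}{y^2}\Big(\frac1\ell+\frac{\ell r|z|^2}y\Big).
\]
\end{prop}

\begin{proof}
We omit the $\eps$-th power from the notation. The left-hand side is
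\[
\frac1{r\ell^2}\sum_{u\bmod r}\Big|\sum_{a\bmod\ell}e\Big(-\frac{na}\ell\Big)f\Big(\frac a\ell+\frac ur+z\Big)\Big|^2
\le\frac{\tau(\ell)}{r\ell^2}\sum_{\ell'\mid\ell}\sum_{r'\mid r}I(\ell',r'),
\]
where
\[
I(\ell',r')=\sumstar_{u\bmod r'}\Big|\sumstar_{a\bmod\ell'}e\Big(-\frac{na}{\ell'}\Big)f\Big(\frac{ar'+u\ell'}{\ell'r'}+z\Big)\Big|^2.
\]
Apply \eqref{flip} and \eqref{kappa} with $c=\ell'r'$. Then $h\mid r'$, and $d\equiv\overline{ar'}\bmod\ell'$, $d\equiv\overline{u\ell'}\bmod r'$. Put $z'=-1/(c^2z)$ and $Y=\Im z'=y/|cz|^2$. Summing over $a$ gives
\[
I(\ell',r')=|cz|^{-4}\sumstar_{d\bmod r'}\Big|\sum_{m\ge1}x_m(d)\,e\Big(-\frac{m\bar w\overline{\ell'}d}{r'}\Big)\Big|^2,
\]
where $x_m(d)=\frac mw\kappa_m(d)S(n,m\bar w\overline{r'}^{\,2};\ell')e(mz'/w)$ depends only on $d\bmod h$.

Fix a reduced class $d_0\bmod h$ and, by positivity, sum over all $d\bmod r'$ in it. Only pairs of indices $m$ that are congruent modulo $r'/h$ survive. By Cauchy's inequality with weights $e^{-2\pi mY/w}$, the sum over this class is at most
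\[
\Big(\frac{r'}h+\frac wY\Big)\sum_{m\ge1}|x_m(d_0)|^2e^{2\pi mY/w}.
\]
Summing over $d_0$ with Weil's bound, \eqref{kappa} and \eqref{rankin}, we find that
\[
I(\ell',r')\ll|cz|^{-4}Y^{-2}\ell'(n,\ell')\Big(r'+\frac{q_c}Y\Big)
\le\frac{\ell(n,\ell)}{y^2}\Big(r+\frac{q_cc^2|z|^2}y\Big).
\]
Finally, $q_cc^2=\ell'^2r'[q,r']\le\ell^2r^2$.
\end{proof}

\section{A large sieve inequality for Kloosterman sums}\label{s:sieve}

\subsection{Statement}
By a \emph{system of degree at most $X$} we mean a family $\Phi=(\Phi_\sigma)_{\sigma\in\PP}$ of functions on $\RR$ such that
\[
\Phi_\sigma(x)=\sum_{\xi\in q^{-1}\ZZ,\ |\xi|\le X}\widehat\Phi_\sigma(\xi)e(\xi x),\qquad
\Phi_{(c:d+c)}(x)=\Phi_{(c:d)}(x+1).
\]
Let $\|\Phi_\sigma\|^2=\sum_\xi|\widehat\Phi_\sigma(\xi)|^2$, which is the mean value of $|\Phi_\sigma|^2$, and let $\|\Phi\|^2=\sum_\sigma\|\Phi_\sigma\|^2$. Put
\[
\cS_\Phi(n;c)=\sumstar_{d\bmod c}e\Big(-\frac{n\bar d}c\Big)\Phi_{(c:d)}\Big(-\frac dc\Big).
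\]
For $q=1$ this is $\sum_m\widehat\Phi(m)S(m,n;c)$.

\begin{thm}\label{SIEVE}
Let $Q\ge1$ and $K,R>0$, and let $J$ be a positive integer. Let $\beta=(\beta_M)$ be a complex sequence supported on $Q/2\le M\le3Q$, with $\ell^2$-norm $\|\beta\|$. Put
\[
\cV_\rho(r)=\sum_{b\bmod r}\Big|\sum_{M\equiv b\bmod r}\beta_M\,e\Big(\frac{\rho M}{4Q}\Big)\Big|^2,\qquad
\cM=\sup_{\rho\in\ZZ}\ (1+|\rho|)^{-8}\sum_{1\le s\le R}\cV_\rho(qs).
\]
If $\Phi$ is a system of degree at most $X=Q^2/(J^2K)$, then
\[
\Big|\sum_c\beta_{Jc}\,\cS_\Phi(1;c)\Big|^2\ll(qQ(1+K))^\eps X\|\Phi\|^2
\bigg\{\Big(Q+\frac{K^{3/2}}q+\frac{QK^{1/2}}{qR}\Big)\|\beta\|^2+K^{\frac12}\cM\bigg\}.
\]
\end{thm}

\subsection{Twisted Kloosterman sums}
Square-root cancellation can fail for twisted Kloosterman sums to prime power moduli (see \cite[Section 9]{KnL}). For our sums the failure comes from the residues $t$ with $t^2\equiv-1\bmod p$. For $p\mid q$ we remove these residues with a weight. For other $p$ we show that they matter rarely.

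For each prime $p\equiv1\bmod4$, let $\psi_p$ be the square of a character modulo $p$ of order $p-1$. Then $\psi_p$ is even, and $1+\psi_p(t)=0$ if $t^2\equiv-1\bmod p$.

\begin{lem}\label{l:local}
Let $\chi$ be a character modulo $p^\nu$, let $p\nmid u$, and put
\[
S=\sumstar_{t\bmod p^\nu}\chi(t)\,e\Big(\frac{\bar u(t+\bar t)}{p^\nu}\Big).
\]
\begin{enumerate}
\item If $\nu=1$ or $p\not\equiv1\bmod4$, then $|S|\le4p^{\nu/2}$. If $p\equiv1\bmod4$, this bound holds for every $\nu$ once the weight $1+\psi_p(t)$ is inserted.
\item If $p$ is odd and $\nu\ge2$, there is an integer $A$, independent of $u$, such that
\[
|S|\le2p^{\nu/2}\min\big\{p^{\nu/2-1},\ (A^2u^2+4,p^\nu)\big\}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
For $\nu=1$ we have Weil's bound $|S|\le2p^{1/2}$ for every $\chi$ (see \cite[Section 9]{KnL}), and this gives (1).

Let $p$ be odd and $\nu\ge2$, and let $S(t_0)$ be the part of $S$ with $t\equiv t_0\bmod p$. Then
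\begin{equation}\label{diff}
|S(t_0)|^2=\sum_{\substack{s\bmod p^\nu\\ s\equiv1\bmod p}}\chi(s)\sum_{\substack{t\bmod p^\nu\\ t\equiv t_0\bmod p}}e\Big(\frac{\bar u(s-1)(t-\overline{st})}{p^\nu}\Big).
\end{equation}
The map $t\mapsto t-\overline{st}$ has difference quotient $1+\overline{stt'}$. If $t_0^2\not\equiv-1\bmod p$, this is a unit, so the class of $t_0$ is mapped bijectively onto a class modulo $p$. The inner sum then vanishes unless $p^{\nu-1}\mid s-1$. Thus
\begin{equation}\label{nondeg}
|S(t_0)|\le p^{\nu/2}\qquad\text{if }t_0^2\not\equiv-1\bmod p.
\end{equation}

Let $l=\lfloor\nu/2\rfloor$, and define $A$ by $\chi(1+p^{\nu-l}x)=e(Ax/p^l)$. Replace $t$ by $t(1+p^{\nu-l}x)$ and average over $x$. This restricts each $S(t_0)$ to those $t$ with $t-\bar t+Au\equiv0\bmod p^l$, that is, with
\begin{equation}\label{crit}
(2t+Au)^2\equiv A^2u^2+4\bmod p^l.
\end{equation}
So $S(t_0)\ne0$ for at most two classes $t_0$. This gives $|S|\le2p^{\nu-1}$ and, with \eqref{nondeg}, proves (1) for odd $p$.

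Put $\delta=(A^2u^2+4,p^\nu)$. A solution of \eqref{crit} has $(t+\bar t)^2\equiv A^2u^2+4\bmod p$. If $\delta=1$, then \eqref{nondeg} applies to both classes and $|S|\le2p^{\nu/2}$. If $p\mid\delta$, then \eqref{crit} has at most $2\delta^{1/2}$ solutions modulo $p^l$, so $|S|\le2p^{\nu-l}\delta^{1/2}\le2p^{\nu/2}\delta$. This proves (2).

For $p=2$ we may assume $\nu\ge3$, and we use \eqref{diff} with classes modulo $4$. The difference quotient is now twice a unit, so a class modulo $4$ in $\ZZ/2^\nu\ZZ$ is mapped bijectively onto a class modulo $8$ in $\ZZ/2^{\nu+1}\ZZ$. The inner sum vanishes unless $2^{\nu-3}\mid s-1$. Hence $|S(t_0)|^2\le2^{\nu+1}$, and (1) follows.
\end{proof}

For a character $\chi$ modulo $r$ and a multiple $k$ of $[q,r]$, put
\[
\Theta(t)=\prod_{\substack{p\mid q\\ p\equiv1\bmod4}}(1+\psi_p(t)),\qquad
S(\chi;k)=\sumstar_{t\bmod k}\Theta(t)\chi(t)\,e\Big(\frac{t+\bar t}k\Big).
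\]
Since $\Theta$ is even, $|S(\chi;-k)|=|S(\chi;k)|$. Let
\[
\omega(r)=\max_{\chi\bmod r}\sum_{\substack{1\le k\le K\\ [q,r]\mid k}}\frac{|S(\chi;k)|}k.
\]
This vanishes unless $[q,r]\le K$.

\begin{lem}\label{l:omega}
With $g\ge1$ running over the square-full integers prime to $2q$,
\[
\omega(r)\ll K^\eps\bigg(\frac{K^{1/2}}{[q,r]}+\sum_{g:\ [qg,r]\le K}\frac{g^{1/2}}{\rad(g)\,[qg,r]^{1/2}}\bigg).
\]
\end{lem}

\begin{proof}
Fix $\chi$. We group the integers $k$ according to the product $g$ of the prime powers $p^\nu\|k$ with $\nu\ge2$ and $p\nmid2q$. Write $k=k_0j$ with $k_0=[qg,r]$, and put $G=g^{1/2}/\rad(g)$. By the Chinese remainder theorem, $S(\chi;k)$ is a product of sums as in Lemma~\ref{l:local}, with $u=k/p^\nu$. Therefore
\[
S(\chi;k)\ll k^{\frac12+\eps}\min\{G,\ (A^2j^2+4,g)\}
\]
for an integer $A$ independent of $j$. For $\delta\mid g$, the congruence $A^2j^2+4\equiv0\bmod\delta$ has at most $\tau(\delta)$ solutions. So the group belonging to $g$ contributes
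\[
\ll K^\eps k_0^{-\frac12}\sum_{\delta\mid g}\min(G,\delta)\Big(\frac{(K/k_0)^{1/2}}\delta+1\Big)
\ll K^\eps\Big(\frac{K^{1/2}}{k_0}+\frac G{k_0^{1/2}}\Big).
\]
It remains to note that $k_0=[q,r]g/(g,r)$, and that $\sum_g(g,r)/g\ll r^\eps$ when $g$ runs over the square-full integers.
\end{proof}

\subsection{Proof of Theorem~\ref{SIEVE}}
We omit factors $(qQ(1+K))^\eps$ from the notation.

\subsubsection{Poisson summation}
Write $\Theta=\sum_\psi\psi$, a sum of characters modulo $q$ that includes the trivial one. Fix a representative $c_\sigma,d_\sigma$ of each $\sigma\in\PP$. If $(c:d)=\sigma$, define the unit $\lambda=\lambda(c,d)$ by $c\equiv\lambda c_\sigma$, $d\equiv\lambda d_\sigma\bmod q$. For $\xi\in q^{-1}\ZZ$, put
\[
T_\psi(\sigma,\xi)=\sum_c\beta_{Jc}\sum_{\substack{d\bmod qc\\ (d,c)=1,\ (c:d)=\sigma}}\overline{\psi(\lambda(c,d))}\;e\Big(-\frac{\bar d+\xi d}c\Big).
\]
The sum to be estimated is $q^{-1}\sum_{\sigma,\xi}\widehat\Phi_\sigma(\xi)T_1(\sigma,\xi)$. Fix an even Schwartz function $F\ge0$ with $F\ge1$ on $[-1,1]$ and $\widehat F$ supported in $[-\frac19,\frac19]$. By Cauchy's inequality and positivity,
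\[
\Big|\sum_c\beta_{Jc}\cS_\Phi(1;c)\Big|^2\le\frac{\|\Phi\|^2}{q^2}\sum_{\psi,\sigma,\xi}F\Big(\frac\xi X\Big)|T_\psi(\sigma,\xi)|^2=:X\|\Phi\|^2\,\Omega.
\]
We open the square and use $\sum_\xi F(\xi/X)e(-\xi x)=qX\sum_{j\in\ZZ}\widehat F(X(x+qj))$. For coprime pairs $c,d$ and $c',d'$, put $k=dc'-d'c$. There is a unique unit $t\bmod k$ with $c'\equiv tc$ and $d'\equiv td\bmod k$, and $(c:d)=(c':d')$ if and only if $q\mid k$. Both $k$ and $t$ are unchanged when $d,d'$ are replaced by $d+c,d'+c'$. Hence
\begin{equation}\label{Omega}
\Omega=\sum_{c,c'}\beta_{Jc}\overline{\beta_{Jc'}}\sumstar_{0\le d<c}\ \sum_{\substack{d'\in\ZZ,\ (d',c')=1\\ q\mid k}}
\Theta(t)\,e\Big(\frac{\overline{d'}}{c'}-\frac{\bar d}c\Big)\widehat F\Big(\frac{Xk}{cc'}\Big).
\end{equation}
Only $|k|\le K$ occurs. If $k=0$, then $c=c'$, $d=d'$ and $t=1$, and these terms contribute $O(Q\|\beta\|^2)$. Let $\Omega'$ be the sum of the other terms.

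\subsubsection{Reciprocity}
Choose $a,b$ with $ad-bc=1$. The integer $t=ad'-bc'$ satisfies
\begin{equation}\label{tk}
c'=tc+ka,\qquad d'=td+kb.
\end{equation}
Thus $a/c=c'/(ck)-t/k$. Interchanging the two pairs replaces $k$ by $-k$ and $t$ by $\bar t$, so
\[
\frac{\overline{d'}}{c'}-\frac{\bar d}c\equiv\frac{t+\bar t}k-\frac1k\Big(\frac c{c'}+\frac{c'}c\Big)\pmod 1.
\]
Conversely, let $c,c'\ge1$, $k\ne0$ and a unit $t\bmod k$ be given, and suppose that $a=(c'-tc)/k$ is an integer prime to $c$. The class of $a\bmod c$ is well defined and determines $d\in[0,c)$. Then \eqref{tk} determines $d'$, and $(c',d')=1$ because $(t,k)=1$. So we may sum over $k,t$ in place of $d,d'$ in \eqref{Omega}.

We remove the condition $(a,c)=1$ by M\"obius inversion. An integer $j$ divides $a$ and $c$ exactly when it divides $c$ and $c'$ and $c'/j\equiv tc/j\bmod k$. Writing $D=Jj$, we obtain
\[
\Omega'=\sum_{j\ge1}\mu(j)\sum_{\substack{0<|k|\le K\\ q\mid k}}\ \sumstar_{t\bmod k}\Theta(t)\,e\Big(\frac{t+\bar t}k\Big)
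\sum_{c'\equiv tc\bmod k}\beta_{Dc}\overline{\beta_{Dc'}}\,F_k\Big(\frac{Dc}Q,\frac{Dc'}Q\Big),
\]
where
\[
F_k(x,x')=\widehat F\Big(\frac k{Kxx'}\Big)\,e\Big(-\frac1k\Big(\frac x{x'}+\frac{x'}x\Big)\Big).
\]

\subsubsection{Diagonalization}
All derivatives of $F_k$ are bounded on $[\frac14,4]^2$, uniformly in $k$ and $K$. After a smooth cutoff, we may therefore expand $F_k$ on $[\frac12,3]^2$ in the functions $e((\rho x-\rho'x')/4)$, with $\rho,\rho'\in\ZZ$ and coefficients $O((1+|\rho|)^{-10}(1+|\rho'|)^{-10})$. Put
\[
B_{D,\rho}(\theta)=\sum_c\beta_{Dc}\,e\Big(\frac{\rho Dc}{4Q}\Big)e(c\theta).
\]
For given $\rho,\rho'$, the sum over $c,c'$ is
\[
\frac1{|k|}\sum_{r\mid k}\ \sumstar_{b\bmod r}B_{D,\rho}\Big(\frac{bt}r\Big)\overline{B_{D,\rho'}\Big(\frac br\Big)}
=\frac1{|k|}\sum_{r\mid k}\sum_{\chi\bmod r}\chi(t)\,C_{D,\rho}(\chi)\overline{C_{D,\rho'}(\chi)},
\]
where $C_{D,\rho}(\chi)$ are the coordinates of $b\mapsto B_{D,\rho}(b/r)$ in the orthonormal basis $\varphi(r)^{-1/2}\chi$. The sum over $t$ is now $S(\chi;k)$. By $2|CC'|\le|C|^2+|C'|^2$ and Parseval's identity,
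\begin{equation}\label{Omega'}
\Omega'\ll\sum_{\rho\in\ZZ}(1+|\rho|)^{-10}\sum_{D\le3Q}\sum_r\omega(r)\sumstar_{b\bmod r}\Big|B_{D,\rho}\Big(\frac br\Big)\Big|^2.
\end{equation}

\subsubsection{Major and minor arcs}
We insert Lemma~\ref{l:omega} in \eqref{Omega'}. Let $\mathcal N_D=\sum_c|\beta_{Dc}|^2$, so that $\sum_D\mathcal N_D\ll\|\beta\|^2$ by the divisor bound. For $g\ge1$, the reduced fractions $b/r$ with $[qg,r]\le qgS$ have the form $b'/(qgs)$ with $s\le S$, so they are $(qgS^2)^{-1}$-spaced. The large sieve gives
\begin{equation}\label{LS}
\sum_{r:\ [qg,r]\le qgS}\ \sumstar_{b\bmod r}\Big|B_{D,\rho}\Big(\frac br\Big)\Big|^2\ll\Big(\frac QD+qgS^2\Big)\mathcal N_D\qquad(S\ge1).
\end{equation}

Summing \eqref{LS} over dyadic $S\ll K/(qg)$, we see that the second term in Lemma~\ref{l:omega} contributes
\[
\ll\sum_{g\le K}\frac1{q^{1/2}\rad(g)}\Big(Q+\frac{K^{3/2}}{(qg)^{1/2}}\Big)\|\beta\|^2\ll\Big(Q+\frac{K^{3/2}}q\Big)\|\beta\|^2,
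\]
because $\sum_g g^{-\eps}/\rad(g)$ converges.

In the first term write $[q,r]=qs$, where $s\le K/q$. For the terms with $Ds>R$ we use \eqref{LS} with $g=1$, in dyadic ranges of $s$. They contribute
\[
\ll\frac{K^{1/2}}q\Big(\frac QR+K\Big)\|\beta\|^2.
\]
For the terms with $Ds\le R$ we use
\[
\frac1{qs}\sum_{b\bmod qs}\Big|B_{D,\rho}\Big(\frac b{qs}\Big)\Big|^2
=\sum_{b\bmod qs}\Big|\sum_{c\equiv b\bmod qs}\beta_{Dc}\,e\Big(\frac{\rho Dc}{4Q}\Big)\Big|^2\le\cV_\rho(qsD).
\]
They contribute $O(K^{1/2}\cM)$. This proves Theorem~\ref{SIEVE}.\qed

\section{The mean square of $P_N(n,M)$}\label{s:mean}

In this section $Q\ge8$, and $A\lesssim B$ means $A\ll(qQ)^\eps B$. With $\vartheta$ as in Theorem~\ref{MAIN}, put
\begin{equation}\label{eta}
\eta=q^\vartheta Q^{-\frac13}+q^{\frac14}Q^{-\frac12},\qquad H=\eta^{-2},\qquad N_0=\frac{\eta^2Q}q.
\end{equation}
Note that $H\le Q^{2/3}\le Q/2$. Our aim is the following estimate.

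\begin{prop}\label{p:mean}
If $N_0\le N\le H$, then $\sum_{Q\le M\le2Q}\Delta_N(M)^2\lesssim\eta^2Q^3$.
\end{prop}

Fix such an $N$, and let $Z=(qQ)^\eps$. For $j\le3Q$, let $\Phi^j$ be the system obtained from the functions $Y_jf_\sigma(x+iY_j)$ in \eqref{dual} by keeping only the frequencies $m/w\le Z/Y_j=ZN/j^2$. By Lemma~\ref{l:coef}, the discarded terms are $O((qQ)^{-100})$. Up to a negligible error we therefore have
\begin{equation}\label{trunc}
P_N(n,M)=-\sum_{jc=M}\cS_{\Phi^j}(n;c)\qquad(M\le3Q).
\end{equation}
Lemma~\ref{l:coef} and \eqref{rankin} give
\begin{equation}\label{norm}
\frac1{\varphi(q)}\sumstar_{v\bmod q}\|\Phi^j_{(c:vd)}\|^2\lesssim1\quad\text{for all }(c:d)\in\PP,\qquad\text{and hence}\quad\|\Phi^j\|^2\lesssim q.
\end{equation}

The first of our three lemmas will handle large $n$.

\begin{lem}\label{l:large}
We have $\sum_{M\le2Q}\sum_{n\bmod M}|P_N(n,M)|^2\lesssim Q(qN+Q^2)$.
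\end{lem}

\begin{proof}
By Parseval's identity, it suffices to bound
\[
Q\sum_{j\le2Q}\ \sum_{c\le2Q/j}\ \sumstar_{d\bmod c}\Big|\Phi^j_{(c:d)}\Big(-\frac dc\Big)\Big|^2
=\frac Qq\sum_{j\le2Q}\sum_{\sigma\in\PP}\ \sum_{c\le2Q/j}\sum_{\substack{d\bmod qc\\ (d,c)=1,\ (c:d)=\sigma}}\Big|\Phi^j_\sigma\Big(-\frac dc\Big)\Big|^2.
\]
For fixed $\sigma$, the points $d/(qc)$ are $(j/2Q)^2$-spaced modulo $1$, since $q\mid dc'-d'c$. By the large sieve, the sum is $\ll Qq^{-1}\sum_jj^{-2}(qZN+Q^2)\|\Phi^j\|^2$. Now use \eqref{norm}.
\end{proof}

The second reduces small $n$ to $n=1$.

\begin{lem}\label{l:selberg}
Let $n\ne0$. For each positive $g\mid n$ there is a system $\Phi^{j,g}$ of degree at most $Z|n|N/(jg)^2$, with $\|\Phi^{j,g}\|^2\lesssim g^2q$, such that for all $c\ge1$,
\[
\cS_{\Phi^j}(n;c)=\sum_{g\mid(n,c)}\cS_{\Phi^{j,g}}(1;c/g).
\]
\end{lem}

\begin{proof}
Selberg's identity (see \cite{Ku}) states that $S(m,n;c)=\sum_{g\mid(m,n,c)}gS(mn/g^2,1;c/g)$. It is the case $\Psi(d)=e(-md/c)$ of the formula
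\[
\sumstar_{d\bmod c}e\Big(-\frac{n\bar d}c\Big)\Psi(d)
=\sum_{g\mid(n,c)}\ \sumstar_{d\bmod c/g}e\Big(-\frac{\bar d}{c/g}\Big)\sum_{u\bmod g}\Psi\Big(\frac{nd+uc}g\Big),
\]
which therefore holds for every function $\Psi$ on $\ZZ/c\ZZ$. Set $\Phi^j_{(c:d)}=0$ if $(c,d,q)>1$, and take $\Psi(d)=\Phi^j_{(c:d)}(-d/c)$. This gives the required identity, with $n_1=n/g$ and
\[
\Phi^{j,g}_{(c:d)}(x)=\sum_{u\bmod g}\Phi^j_{(gc\,:\,n_1d+uc)}\Big(\frac{n_1x-u}g\Big).
\]
Shifting $u$ by $n_1$ shows that $\Phi^{j,g}_{(c:d+c)}(x)=\Phi^{j,g}_{(c:d)}(x+1)$. In particular these functions have period $q$. Their frequencies are $n/g^2$ times frequencies of $\Phi^j$, so they form a system of the stated degree.

For $(v,gq)=1$, Cauchy's inequality and the substitution $u\mapsto vu$ give
\[
\|\Phi^{j,g}_{(c:vd)}\|^2\le g\sum_{u\bmod g}\|\Phi^j_{(gc\,:\,v(n_1d+uc))}\|^2.
\]
By \eqref{norm}, the average of this over $v$ is $\lesssim g^2$. Summing over $(c:d)\in\PP$ completes the proof.
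\end{proof}

The third controls the major arcs. Fix a smooth function $V$ supported in $[\frac12,3]$, with $0\le V\le1$ and $V=1$ on $[1,2]$.

\begin{lem}\label{l:major}
Let $0<|n|\le H$, $\beta_M=V(M/Q)\overline{P_N(n,M)}$ and $T=Q/N$. If $q\mid r$ and $r\le qQ$, then
\[
\cV_\rho(r)\lesssim(1+|\rho|)^8\,(Q^2T+QT^2r).
\]
\end{lem}

\begin{proof}
Write $m=n+\ell M$ in \eqref{P}. Then
\begin{equation}\label{switch}
\overline{\beta_M}\,e\Big(-\frac{\rho M}{4Q}\Big)=\frac1T\sum_{\ell\ge0}a(n+\ell M)\,V_\ell\Big(\frac MQ\Big),
\end{equation}
where
\[
V_\ell(x)=\frac{V(x)}x\,e\Big(-\frac{\rho x}4\Big)\exp\Big(-\frac{2\pi\ell}{Tx}-\frac{2\pi nN}{Q^2x^2}\Big).
\]
Since $\cV_\rho(r)^{1/2}$ is a seminorm of the sequence \eqref{switch}, we may treat each $\ell$ separately. The term $\ell=0$ is $\lesssim N|n|^{1/2}/Q\le1$ for each $M$, so it contributes $\lesssim Q$ to $\cV_\rho(r)^{1/2}$.

Let $\ell\ge1$. Fourier inversion for $e^{2\pi x}V_\ell(x)$, with four integrations by parts, gives
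\[
V_\ell(x)=\int_\RR\widetilde V_\ell(t)\,e(x(t+i))\,dt,\qquad
\widetilde V_\ell(t)\ll(1+|\rho|)^4e^{-\ell/T}(1+|t|)^{-4}.
\]
Put $z=(t+i)/(\ell Q)$. For $x=M/Q$ we have $e(x(t+i))=e(mz)e(-nz)$, and $e(-nz)\ll1$. Write $\ell=\ell_0\ell_1$ with $\ell_0=(\ell,r^\infty)$. Distinct classes of $M\bmod r$ correspond to distinct classes of $m\bmod\ell r$, all with $m\equiv n\bmod\ell_1$. So Proposition~\ref{p:prog}, with the moduli $\ell_1$ and $\ell_0r$, gives
\[
\sum_{b\bmod r}\Big|\sum_{m\equiv n+\ell b\bmod\ell r}a(m)e(mz)\Big|^2
\lesssim(1+|t|)^3\ell^{2+\eps}Q^2\,(n,\ell_1)\Big(\frac{\ell_0}\ell+\frac rQ\Big).
\]
It follows that
\[
\cV_\rho(r)^{\frac12}\lesssim Q+(1+|\rho|)^4\frac QT\sum_{\ell\ge1}e^{-\ell/T}\ell^{1+\eps}\,(\ell,(nr)^\infty)^{\frac12}\Big(\frac1\ell+\frac rQ\Big)^{\frac12}.
\]
As in \eqref{rankin}, the factor $(\ell,(nr)^\infty)^{1/2}$ is $\lesssim1$ on average. Since $1\le T\le qQ$, the right-hand side is $\lesssim(1+|\rho|)^4Q(T^{1/2}+T(r/Q)^{1/2})$.
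\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:mean}]
By Cauchy's inequality and Lemma~\ref{l:large}, the terms of $\Delta_N(M)$ with $|n|>H$ contribute
\[
\lesssim\min(1,\eta^2)\,Q(qH+Q^2)\ll\eta^2Q^3,
\]
because $q\le\eta^4Q^2$. By Minkowski's inequality it now suffices to prove, for each $n$ with $0<|n|\le H$, that
\[
\Sigma:=\sum_MV(M/Q)|P_N(n,M)|^2\lesssim\eta^2Q^3.
\]

Take $\beta$ as in Lemma~\ref{l:major}, so that $\|\beta\|^2\le\Sigma$. By \eqref{trunc} and Lemma~\ref{l:selberg},
\[
\Sigma=\sum_M\beta_MP_N(n,M)=-\sum_{j\le3Q}\sum_{g\mid n}\sum_c\beta_{jgc}\,\cS_{\Phi^{j,g}}(1;c)+O(1).
\]
We apply Theorem~\ref{SIEVE} with
\[
J=jg,\qquad K=\frac{\eta^4Q^2}Z,\qquad R=\frac1{\eta^4Q}.
\]
This is allowed, since $X=ZH^2/(jg)^2\ge Z|n|N/(jg)^2$. We have $X\|\Phi^{j,g}\|^2\lesssim q\eta^{-4}j^{-2}$. Taking square roots, summing over $j$ and $g$, and squaring again, we obtain
\begin{equation}\label{final}
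\Sigma^2\lesssim\big(qQ\eta^{-4}+\eta^2Q^3\big)\Sigma+qQ\eta^{-2}\cM+1.
\end{equation}
Here $qQ\eta^{-4}\le\eta^2Q^3$, because $\eta^6\ge qQ^{-2}$.

If $Q<q^2$, then $R\le Q^{1/3}q^{-2/3}<1$, and so $\cM=0$. If $Q\ge q^2$, we use Lemma~\ref{l:major}, noting that $R\le Q$ and $T\le Q/N_0=q\eta^{-2}$. It gives
\[
qQ\eta^{-2}\cM\lesssim qQ\eta^{-2}R\,(Q^2T+QT^2qR)\le q^2Q^2\eta^{-8}+q^4\eta^{-14}\le2\eta^4Q^6,
\]
since now $\eta^{12}\ge q^2Q^{-4}$ and $\eta^{18}\ge q^4Q^{-6}$. In both cases \eqref{final} becomes $\Sigma^2\lesssim\eta^2Q^3\Sigma+\eta^4Q^6$. Hence $\Sigma\lesssim\eta^2Q^3$.
\end{proof}

\section{Proof of Theorem~\ref{MAIN}}\label{s:proof}

For $Q<8$ the result follows from Theorem~\ref{ALL}. Let $Q\ge8$, and keep the notation \eqref{eta}. By Lemmas~\ref{l:E} and~\ref{l:Delta},
\[
E(M)\lesssim\eta+\frac1Q\int_0^H\Delta_N(M)\frac{dN}N\qquad(Q\le M\le2Q).
\]
By \eqref{weil}, the range $N\le\min(N_0,H)$ contributes $\lesssim Q^{-1}(qQN_0)^{1/2}=\eta$. The remaining range $N_0\le N\le H$, if it is not empty, has measure $O(\log(qQ))$ with respect to $dN/N$. Minkowski's inequality and Proposition~\ref{p:mean} therefore give
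\[
\bigg(\frac1Q\sum_{Q\le M\le2Q}E(M)^2\bigg)^{\frac12}
\lesssim\eta+\frac1Q\int_{N_0\le N\le H}\bigg(\frac1Q\sum_{Q\le M\le2Q}\Delta_N(M)^2\bigg)^{\frac12}\frac{dN}N\lesssim\eta,
\]
as required.\qed

\end{document}
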